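\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ee}{\varepsilon}
\newcommand{\iii}{\mathcal{I}}
\newcommand{\ddd}{\mathcal{D}}
\newcommand{\uuu}{\mathcal{U}}
\newcommand{\fff}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\nc}{\mathfrak{nc}}
\newcommand{\Unc}{\mathrm{Unc}}
\newcommand{\Pl}{\mathrm{Pl}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Unconditional sequences from one measurable cardinal]{Unconditional basic sequences in spaces of density $\aleph_\om$ from one measurable cardinal}
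\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B03, 03E35; Secondary 03E02, 03E55, 46B26}
\keywords{Unconditional basic sequence, non-separable Banach space, measurable cardinal, L\'evy collapse, free set property}

\begin{abstract}
Dodos, Lopez-Abad and Todorcevic used infinitely many strongly compact cardinals to obtain a model of GCH in which every Banach space of density $\aleph_\om$ contains an unconditional basic sequence. We show that one measurable cardinal suffices. Their full conclusion, that every such space contains $\ell_1$ or a $1$-unconditional basic sequence, is equiconsistent with the existence of a measurable cardinal. The partition relation on which their proof rests can fail in our model.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the question of how large a Banach space has to be before it must contain an infinite unconditional basic sequence. Following P. Dodos, J. Lopez-Abad and S. Todorcevic \cite{DLT}, write $\nc$ for the least density from which on such a sequence always exists. J. Ketonen \cite{Ke} bounded $\nc$ from above by the first $\om$-Erd\H{o}s cardinal, and S. A. Argyros and A. Tolias \cite{AT} proved that $\nc>2^{\aleph_0}$. The main result of \cite{DLT} is that $\nc$ can be at most $\exp_\om(\aleph_0)=\beth_\om$, and even at most $\aleph_\om$. What is obtained there is the following more precise property of a cardinal $\ka$. As in \cite{DLT}, unconditional constants are suppression constants.
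\begin{quote}
$\Unc(\ka)$: every Banach space of density at least $\ka$ which does not contain $\ell_1$ has a $1$-unconditional basic sequence.
\end{quote}
By a theorem of R. C. James \cite[Proposition 2.e.3]{LT}, a space containing $\ell_1$ contains it almost isometrically. So $\Unc(\ka)$ provides $(1+\ee)$-unconditional basic sequences, for all $\ee>0$, in all spaces of density at least $\ka$. In particular, it implies $\nc\le\ka$.

\begin{thm}[\cite{DLT}]\label{old}
If there are infinitely many strongly compact cardinals, then $\Unc(\exp_\om(\aleph_0))$ holds in a forcing extension. The forcing preserves GCH.
\end{thm}

The proof goes through a polarized partition relation for pairs, $\Pl_2$, whose consistency is due to S. Shelah \cite{Sh2}. For the narrower problem of finding an unconditional subsequence in a \emph{weakly null} sequence of length $\aleph_\om$, it is shown in \cite{DLT} that one measurable cardinal is enough, by work of P. Koepke \cite{Ko} and of C. A. Di Prisco and Todorcevic \cite{DT}. The length $\aleph_\om$ cannot be lowered in that result \cite{LAT}. It covers reflexive spaces, but a general space is not supplied with long weakly null sequences. Our main result closes the gap between the two hypotheses.

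\begin{thm}\label{main}
Let $\ka$ be a measurable cardinal and let $\la<\ka$ be regular and uncountable. There is a forcing extension, with no new bounded subsets of $\la$, in which $\la$ is regular, $\ka=\la^{+\om}$ is a strong limit cardinal, and $\Unc(\ka)$ holds. The forcing preserves GCH.

In particular, taking $\la=\aleph_1$, the statement
\[ \mathrm{GCH}\ +\ \nc\le\aleph_\om=\exp_\om(\aleph_0) \]
is consistent relative to a single measurable cardinal.
\end{thm}

The application to quotients given in \cite{DLT} now follows from the weaker hypothesis as well. Moreover, the continuum can take every value that the inequality $2^{\aleph_0}<\nc$ allows.

\begin{cor}\label{quot}
Let $k\ge1$ be an integer. Relative to a measurable cardinal, it is consistent that $2^{\aleph_0}=\aleph_k$ and that every Banach space of density at least $\aleph_\om$ has both an infinite-dimensional subspace and an infinite-dimensional quotient with an unconditional basis. For $k=1$ this is consistent with GCH.
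\end{cor}

Our second result says that for $\Unc(\aleph_\om)$ the hypothesis cannot be weakened further.

\begin{thm}\label{equi}
The following statements are equiconsistent over ZFC.
\begin{enumerate}
\item There is a measurable cardinal.
\item GCH and $\Unc(\aleph_\om)$ hold.
\item $\Unc(\aleph_\om)$ holds.
\item Every space isomorphic to $\ell_2(\aleph_\om)$ has a $1$-unconditional basic sequence.
\end{enumerate}
Moreover, $\Unc(\aleph_n)$ is false for every $n\in\om$.
\end{thm}

The model for Theorem \ref{main} is of the kind used by Koepke \cite{Ko}, following Shelah \cite{Sh1}: a Prikry sequence is added and its terms are then collapsed. One might expect the proof to consist in checking $\Pl_2(\aleph_\om)$ there. This is not possible.

\begin{thm}\label{nopl}
Relative to a measurable cardinal, it is consistent that GCH and $\Unc(\aleph_\om)$ hold while $\Pl_2(\aleph_\om)$ fails.
\end{thm}

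The new ingredient is geometric. Let $(x_\al)$ be a bounded family in a space without $\ell_1$, and suppose that the index set carries an ideal with a sufficiently closed dense family of positive sets. We find a long sequence $(A_\xi)$ of positive sets such that \emph{every} functional is almost constant on $(x_\al)_{\al\in A_\xi}$ for all but countably many $\xi$ (Lemma \ref{key}). The differences $x_\al-x_\be$ with $\al,\be\in A_\xi$ then take the place of a long weakly null sequence. They can be handled one index at a time, so no partition theorem for pairs is needed.

\section{Preliminaries}

We use the notation of \cite{LT} for Banach spaces and of \cite{Ka} for set theory. All Banach spaces are real, and all inner models satisfy ZFC. A sequence $(x_n)_{n\in\om}$ of non-zero vectors is \emph{$C$-unconditional} if
\[ \Big\|\sum_{n\in F}a_nx_n\Big\|\le C\Big\|\sum_{n\in G}a_nx_n\Big\| \]
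for all finite sets $F\subseteq G\subseteq\om$ and all scalars $(a_n)$. Such a sequence is basic.

\subsection{Ideals}

Ideals are proper and contain all singletons. If $\iii$ is an ideal on $\ka$, then $\iii^+$ is the family of \emph{positive} sets, that is, of subsets of $\ka$ which are not in $\iii$. A function $g$ is \emph{almost constant} on $A\in\iii^+$ if $\{\al\in A:g(\al)\ne r\}\in\iii$ for some $r$.

\begin{defn}
Let $\la<\ka$ be regular uncountable cardinals. A \emph{$(\ka,\la)$-pair} consists of a $\ka$-complete ideal $\iii$ on $\ka$ and a family $\ddd\subseteq\iii^+$ such that
\begin{enumerate}
\item[(i)] every positive set contains a member of $\ddd$, and
\item[(ii)] every decreasing sequence in $\ddd$ of length less than $\la$ has positive intersection.
\end{enumerate}
\end{defn}

Given such a pair, a function with fewer than $\ka$ values on a positive set $A$ is constant on some $D\in\ddd$ with $D\subseteq A$.

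\subsection{Iterated Ultrapowers}\label{ultra}

Let $\uuu$ be a normal measure on $\ka$. Let $M_n$ $(n\le\om)$ be the iterated ultrapowers of $M_0=V$ by $\uuu$, with embeddings $j_n:V\to M_n$, and put $\ka_n=j_n(\ka)$. Then $\ka_\om=\sup_{n<\om}\ka_n$. For $n<\om$ the cardinal $\ka_n$ is measurable in $M_n$, and $M_{n+1}$ is an inner model of $M_n$ closed under the $\ka_n$-sequences of $M_n$. The sequence $(\ka_n)_{n<\om}$ is Prikry generic over $M_\om$, as observed by R. M. Solovay.

\begin{thm}[\cite{Bu,De}]\label{BD}
$M_\om[(\ka_n)_{n<\om}]=\bigcap_{n<\om}M_n$.
\end{thm}

We denote this model by $N$. It follows that, for every $n<\om$, $N$ is an inner model of $M_n$ closed under the $\ka_n$-sequences of $M_n$. Each $\ka_n$ with $n<\om$ is inaccessible in $N$.

\subsection{The L\'evy Collapse}

For $\la$ regular and $\ka>\la$ inaccessible, the collapse $\Col(\la,<\ka)$ is $\la$-closed, has size $\ka$, satisfies the $\ka$-cc and forces $\ka=\la^+$. Here \emph{$\la$-closed} refers to decreasing sequences of length less than $\la$. The next theorem is due to R. Laver and to F. Galvin, T. Jech and M. Magidor \cite{GJM}. It is also what the argument of \cite[\S5]{DLT} gives when both ultrafilters used there are taken to be a normal measure on $\ka$.

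\begin{thm}\label{laver}
If $\ka$ is measurable and $\la<\ka$ is regular and uncountable, then $\Col(\la,<\ka)$ forces that there is a $(\ka,\la)$-pair.
\end{thm}

We also record a standard fact.

\begin{fact}\label{closure}
Let $M'$ be an inner model of $M$ closed under the $\mu$-sequences of $M$, where $\mu$ is an infinite cardinal of $M$. Let $\mathbb Q\in M'$ be a forcing which, in $M'$, either has size at most $\mu$ or is $\mu^+$-closed. If $H$ is $\mathbb Q$-generic over $M$, then $M'[H]$ is closed under the $\mu$-sequences of $M[H]$. In the second case $M[H]$ has no new $\mu$-sequences of elements of $M$.
\end{fact}

\begin{proof}
It is enough to consider sequences of ordinals. In the first case such a sequence has a name which is a subset of $M'$ of size at most $\mu$, and this name belongs to $M'$. In the second case $\mathbb Q$ is $\mu^+$-closed in $M$ too.
\end{proof}

\section{Systems of ideals over an inner model}

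The terms of a Prikry sequence need not be measurable, so Theorem \ref{laver} cannot be applied to them in the Prikry extension. We shall instead use ideals which live in larger models.

\begin{defn}\label{system}
Let $W$ be an inner model. A \emph{Laver system over $W$} is a sequence $(W_n,\ka_n,\la_n,\iii_n,\ddd_n)_{n\in\om}$, where the $W_n\supseteq W$ are uniformly definable inner models, such that the following hold for all $n$.
\begin{enumerate}
\item[(S1)] $W$ is closed under countable sequences, and $(2^{\ka_n})^W<\ka_{n+1}$.
\item[(S2)] Every $\ka_n$-sequence of elements of $W$ which lies in $W_n$ lies in $W$.
\item[(S3)] In $W_n$, $(\iii_n,\ddd_n)$ is a $(\ka_n,\la_n)$-pair. Moreover, $\ka_n<\la_{n+1}$.
\end{enumerate}
\end{defn}

The case $W=W_n=V$ is allowed, and the reader may keep it in mind in \S\ref{proofsec}. Three consequences of the definition will be used repeatedly. First, $\ka_m$ is regular and uncountable in $W$, and in $W_n$ for all $n\ge m$. Second, if $Z\in W$ and $|Z|^W\le\ka_n$, then $W$ and $W_n$ have the same subsets of $Z$. Third, $W_n$ contains all countable sequences of ordinals, hence all countable sequences in $\ddd_n$. Therefore
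\begin{equation}\label{sigma}
\text{every decreasing $\om$-sequence in $\ddd_n$ has non-empty intersection.}
\end{equation}

Now let $\ka$ be measurable, let $\la<\ka$ be regular and uncountable, and let $M_n$, $\ka_n$ and $N$ be as in \S\ref{ultra}. Put $\la_0=\la$ and $\la_{n+1}=(\ka_n^+)^N$. In $N$, let $\PP$ be the full support iteration of length $\om$ whose $n$-th iterand is $\Col(\la_n,<\ka_n)$.

\begin{thm}\label{model}
Let $G$ be $\PP$-generic over $V$ and put $W=N[G]$.
\begin{enumerate}
\item[(a)] $W$ is a forcing extension of $M_\om$ with no new bounded subsets of $\la$. In $W$ the cardinal $\la$ is regular, $\ka_n=\la_n^+$, and $2^{\ka_n}=\ka_n^+=\la_{n+1}$. In particular, $\ka_\om=\la^{+\om}$ is a strong limit cardinal in $W$.
\item[(b)] If GCH holds in $V$, then it holds in $W$.
\item[(c)] In $V[G]$ there is a Laver system over $W$ with cardinals $\ka_n$ and $\la_n$.
\end{enumerate}
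\end{thm}

\begin{proof}
Let $\PP_n$ be the iteration of the first $n$ collapses and let $G_n$ be the corresponding part of $G$. In $N$, the forcing $\PP$ is $\la$-closed, and $\PP_{n+1}$ is $\ka_n$-cc and may be taken to have size $\ka_n$. In $N[G_{n+1}]$ the rest of the iteration is $\la_{n+1}$-closed.

(a) Prikry forcing adds no bounded subsets of $\ka_\om$. The remarks above show that the cardinals of $W$ in $[\la,\ka_\om)$ are exactly the $\la_n$ and the $\ka_n$. The subsets of $\ka_n$ in $W$ lie in $N[G_{n+1}]$, where there are fewer than $\ka_{n+1}$ of them. Hence $2^{\ka_n}=\la_{n+1}$ in $W$.

(b) GCH holds in $M_\om$, and so in its Prikry extension $N$. It persists below $\la$, and it holds at each $\ka_n$ by (a). Counting $\PP_{n+1}$-names gives $2^{\la_n}=\ka_n$. In $W$ we have $2^{\ka_\om}=\ka_\om^{\aleph_0}$, and $\PP$ adds no countable sequences. So $(\ka_\om^+)^N$ is preserved and equals $2^{\ka_\om}$. Finally, $|\PP|\le\ka_\om^+$ in $N$, which takes care of all larger cardinals.

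(c) Since $\PP\in M_n\subseteq V$, the filter $G$ is generic over $M_n$. Put $W_n=M_n[G]$. Apply Fact \ref{closure} with $\mu=\ka_n$ three times, starting from $N\subseteq M_n$: to $\PP_n$, to the $n$-th iterand, and to the rest of the iteration. We find that in each of the inclusions
\[ N[G_n]\subseteq M_n[G_n],\qquad N[G_{n+1}]\subseteq M_n[G_{n+1}],\qquad W\subseteq W_n \]
the smaller model is closed under the $\ka_n$-sequences of the larger. We also find that $W_n$ has no new $\ka_n$-sequences over $M_n[G_{n+1}]$. This gives (S2). Since $W_0=V[G]$, together with (a) it also gives (S1).

As $|\PP_n|<\ka_n$, the cardinal $\ka_n$ is measurable in $M_n[G_n]$ by the L\'evy--Solovay theorem. By the first of the three closure properties, $\la_n$ is regular in $M_n[G_n]$, and the $n$-th iterand is $\Col(\la_n,<\ka_n)$ as computed there. Theorem \ref{laver} yields a $(\ka_n,\la_n)$-pair $(\iii_n,\ddd_n)$ in $M_n[G_{n+1}]$. It remains such a pair in $W_n$, because no $\ka_n$-sequences are added. This is (S3).
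\end{proof}

\section{Banach space implications}

The following theorem is the heart of the paper.

\begin{thm}\label{banach}
Suppose that $(W_n,\ka_n,\la_n,\iii_n,\ddd_n)_{n\in\om}$ is a Laver system over $W$. Then $\Unc(\sup_n\ka_n)$ holds in $W$.
\end{thm}

We first derive its consequences.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{banach} in the model $V[G]$ of Theorem \ref{model}. We see that $W$ is a forcing extension of $M_\om$ with all the properties listed in Theorem \ref{main}, with $\ka_\om$ in place of $\ka$. So $M_\om$ satisfies that some condition in some forcing notion forces these properties. Since $j_\om(\ka)=\ka_\om$ and $j_\om(\la)=\la$, the theorem follows by the elementarity of $j_\om$. For the last assertion, start from $L[\uuu]$, which satisfies GCH.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quot}]
Start from GCH and a measurable cardinal. If $k=1$, apply Theorem \ref{main} with $\la=\aleph_1$. Otherwise add $\aleph_k$ Cohen reals and apply it with $\la=\aleph_{k+1}$. In the extension, if $E$ has density at least $\aleph_\om$ then so does $E^*$, and both spaces have unconditional basic sequences. By a result of J. Hagler and W. B. Johnson \cite{HJ} (see \cite[Proposition 16]{ADK}), an unconditional basic sequence in $E^*$ yields an infinite-dimensional quotient of $E$ with an unconditional basis.
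\end{proof}

Theorem \ref{banach} is proved in \S\ref{proofsec}, and Theorem \ref{equi} in \S\ref{lowersec}.

\subsection{Proof of Theorem \ref{banach}}\label{proofsec}

The absence of $\ell_1$ is used only in the next lemma, through H. P. Rosenthal's criterion of Boolean independence \cite{Ro}. For a different way of extracting unconditional families from the absence of $\ell_1$, in the bidual of a separable space, see \cite{ADK}.

\begin{lem}\label{key}
Let $(\iii,\ddd)$ be a $(\theta,\la)$-pair and let $\tau<\la$ be an infinite cardinal. Let $(x_\al:\al<\theta)$ be a bounded family in a Banach space $E$ not containing $\ell_1$. Then there are sets $A_\xi\in\ddd$ $(\xi<\tau)$ such that, for every $f\in E^*$, the function $\al\mapsto f(x_\al)$ is almost constant on $A_\xi$ for all but countably many $\xi<\tau$.
\end{lem}

\begin{proof}
A \emph{pattern} is a quadruple $(u,v,a,b)$, where $u,v$ are disjoint finite subsets of $\tau$ and $a<b$ are rationals. A sequence $(B_\xi:\xi<\tau)$ in $\ddd$ \emph{realizes} this pattern if there is $g\in B_{E^*}$ such that
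\[ g(x_\al)<a\ \text{ for all }\al\in\bigcup_{\xi\in u}B_\xi,\qquad g(x_\al)>b\ \text{ for all }\al\in\bigcup_{\xi\in v}B_\xi. \]
A \emph{refinement} of $(B_\xi)$ is a sequence $(B'_\xi)$ in $\ddd$ with $B'_\xi\subseteq B_\xi$ for all $\xi$. A pattern realized by a sequence is realized by all its refinements.

List the patterns as $(p_\eta:\eta<\tau)$. We define sequences $(A^\eta_\xi:\xi<\tau)$ in $\ddd$ for $\eta\le\tau$, each refining the earlier ones. The first is arbitrary. If some refinement of $(A^\eta_\xi)$ realizes $p_\eta$, let $(A^{\eta+1}_\xi)$ be one; otherwise change nothing. At a limit $\eta\le\tau$, each set $\bigcap_{\zeta<\eta}A^\zeta_\xi$ is positive because $\eta<\la$, and we choose $A^\eta_\xi\in\ddd$ inside it. Put $A_\xi=A^\tau_\xi$. By construction,
\begin{enumerate}
\item[$(*)$] a pattern realized by some refinement of $(A_\xi)$ is realized by $(A_\xi)$.
\end{enumerate}

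Suppose that the conclusion fails for some $f$, which we may take in $B_{E^*}$. If $\al\mapsto f(x_\al)$ is not almost constant on $A_\xi$, then there are rationals $a<b$ such that
\begin{equation}\label{split}
\{\al\in A_\xi:f(x_\al)<a\}\in\iii^+\quad\text{and}\quad\{\al\in A_\xi:f(x_\al)>b\}\in\iii^+.
\end{equation}
Indeed, let $r$ be the supremum of the rationals $a$ for which the first set is in $\iii$. By countable completeness, $\{\al\in A_\xi:f(x_\al)<r\}\in\iii$. Hence the second set is positive for some rational $b>r$, and any rational $a\in(r,b)$ will do. Since uncountably many $\xi$ are involved, there are an infinite set $K\subseteq\tau$ and one pair $a<b$ such that \eqref{split} holds for all $\xi\in K$.

Let $u,v\subseteq K$ be finite and disjoint. By \eqref{split}, the functional $f$ witnesses that a refinement of $(A_\xi)$ realizes $(u,v,a,b)$. By $(*)$, some $g_{u,v}\in B_{E^*}$ witnesses that $(A_\xi)$ itself realizes this pattern.

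Pick any $\al_\xi\in A_\xi$ for $\xi\in K$. Given a finite set $F\subseteq K$ and scalars $(c_\xi)_{\xi\in F}$, put $u=\{\xi\in F:c_\xi<0\}$ and $v=F\setminus u$. Then
\[ 2\Big\|\sum_{\xi\in F}c_\xi x_{\al_\xi}\Big\|\ge(g_{u,v}-g_{v,u})\Big(\sum_{\xi\in F}c_\xi x_{\al_\xi}\Big)\ge(b-a)\sum_{\xi\in F}|c_\xi|. \]
Thus $E$ contains $\ell_1$, a contradiction.
\end{proof}

For the rest of this subsection fix a Laver system over $W$. Let $E\in W$ be, in $W$, a Banach space of density at least $\sup_n\ka_n$ which does not contain $\ell_1$. As $W$ is closed under countable sequences, $E$ is a Banach space without $\ell_1$ in every $W_n$ too. Fix in $W$ distinct vectors $x_\al\in B_E$ for $\al<\sup_n\ka_n$.

We group the cardinals in twos. Put
\[ \tau_n=\ka_{2n},\qquad\theta_n=\ka_{2n+1},\qquad Z_n=\tau_n\times\theta_n\times\theta_n, \]
and for $z=(\xi,\al,\be)\in Z_n$ let $y_z=x_\al-x_\be$. Since $\tau_n<\la_{2n+1}$, Lemma \ref{key} applies in $W_{2n+1}$ to the pair $(\iii_{2n+1},\ddd_{2n+1})$, the cardinal $\tau_n$ and the family $(x_\al:\al<\theta_n)$. Let $(A^n_\xi:\xi<\tau_n)\in W_{2n+1}$ be the resulting sequence.

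For $T\subseteq Z_n$ write
\[ T_{\xi,\al}=\{\be:(\xi,\al,\be)\in T\},\quad T_\xi=\{\al:T_{\xi,\al}\ne\emptyset\},\quad S(T)=\{\xi:T_\xi\ne\emptyset\}. \]
Call $T$ an \emph{$n$-tree} if $T\in W$, $S(T)\in\ddd_{2n}$, and for all $\xi\in S(T)$ and $\al\in T_\xi$ we have
\[ T_\xi,\ T_{\xi,\al}\in\ddd_{2n+1},\qquad T_\xi\subseteq A^n_\xi,\qquad T_{\xi,\al}\subseteq A^n_\xi\setminus\{\al\}. \]
Note that $y_z\ne0$ whenever $z$ belongs to an $n$-tree.

\begin{lem}\label{trees}
For every $n$ the following hold.
\begin{enumerate}
\item[(a)] There is an $n$-tree.
\item[(b)] Every decreasing $\om$-sequence of $n$-trees has non-empty intersection.
\item[(c)] Let $T$ be an $n$-tree and let $c\in W$ be a function on $Z_n$ whose range has size less than $\tau_n$ in $W$. Then $c$ is constant on some $n$-tree $T'\subseteq T$.
\item[(d)] Let $T$ be an $n$-tree and let $\Phi$ be, in $W$, a subset of $E^*$ of size less than $\tau_n$. Then there is an $n$-tree $T'\subseteq T$ such that $f(y_z)=0$ for all $f\in\Phi$ and $z\in T'$.
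\end{enumerate}
\end{lem}

\begin{proof}
By (S2), the members of $\ddd_{2n}$ belong to $W$, and so to $W_{2n+1}$. Also by (S2), every subset of $Z_n$ constructed in $W_{2n+1}$ belongs to $W$. Thus all the trees built below are in $W$.

(a) Take any member of $\ddd_{2n}$ as $S(T)$ and let $T_\xi=A^n_\xi$. In $W_{2n+1}$, choose sets $T_{\xi,\al}\in\ddd_{2n+1}$ inside $A^n_\xi\setminus\{\al\}$.

(b) Given the sequence $(T^k)$, use \eqref{sigma} three times to choose $\xi\in\bigcap_kS(T^k)$, then $\al\in\bigcap_kT^k_\xi$, and then $\be\in\bigcap_kT^k_{\xi,\al}$.

(c) We may assume that $c$ maps into an ordinal less than $\tau_n$. Work first in $W_{2n+1}$. For $\xi\in S(T)$ and $\al\in T_\xi$ choose $T'_{\xi,\al}\subseteq T_{\xi,\al}$ in $\ddd_{2n+1}$ on which $c(\xi,\al,\cdot)$ has a constant value $c_1(\xi,\al)$. Then choose $T'_\xi\subseteq T_\xi$ in $\ddd_{2n+1}$ on which $c_1(\xi,\cdot)$ has a constant value $c_2(\xi)$. By (S2), the function $c_2$ belongs to $W\subseteq W_{2n}$. So it is constant on some $S'\subseteq S(T)$ in $\ddd_{2n}$. Let
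\begin{equation}\label{assemble}
T'=\{(\xi,\al,\be):\xi\in S',\ \al\in T'_\xi,\ \be\in T'_{\xi,\al}\}.
\end{equation}

(d) In $W_{2n+1}$, each $f\in\Phi$ has only countably many exceptional indices $\xi$ in the sense of Lemma \ref{key}, and $\tau_n$ is regular and uncountable. So the indices exceptional for some $f\in\Phi$ are bounded by an ordinal $\xi_0<\tau_n$. Choose $S'\in\ddd_{2n}$ with $S'\subseteq S(T)$ and $\min S'>\xi_0$.

Work in $W_{2n+1}$. Since $\iii_{2n+1}$ is $\theta_n$-complete, for each $\xi\in S'$ there is $B_\xi\subseteq A^n_\xi$ with $A^n_\xi\setminus B_\xi\in\iii_{2n+1}$ on which all the functions $\al\mapsto f(x_\al)$, $f\in\Phi$, are constant. Choose $T'_\xi\subseteq T_\xi\cap B_\xi$ and $T'_{\xi,\al}\subseteq T_{\xi,\al}\cap B_\xi$ in $\ddd_{2n+1}$, and define $T'$ by \eqref{assemble}. If $(\xi,\al,\be)\in T'$, then $\al,\be\in B_\xi$, so $f(x_\al-x_\be)=0$ for all $f\in\Phi$.
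\end{proof}

The next proof uses two known devices: stabilizing a function on a product from the last coordinate downwards, as in \cite{Sh1} and \cite[\S3]{DLT}, and annihilating countable norming sets, as in \cite[\S4.2]{DLT}.

\begin{lem}\label{step}
Let $i\le m<\om$ and let $T^j$ be a $j$-tree for each $j\le m$. Then there are $j$-trees $R^j\subseteq T^j$ such that for all $(z_j)\in\prod_{j\le m}R^j$ and all scalars $(a_j)$,
\begin{equation}\label{delete}
\Big\|\sum_{j\le m,\ j\ne i}a_jy_{z_j}\Big\|\le\Big\|\sum_{j\le m}a_jy_{z_j}\Big\|.
\end{equation}
\end{lem}

\begin{proof}
Put $Z^-=\prod_{j<i}Z_j$ and $Z^+=\prod_{i<j\le m}Z_j$, an empty product being a singleton. In $W$, choose for every $(s,t)\in Z^-\times Z^+$ a sequence $(f_{s,t,k})_{k\in\om}$ in $B_{E^*}$ which is $1$-norming for the span of the vectors $y_z$ with $z$ an entry of $s$ or $t$. For $t\in Z^+$ let
\[ h(t)=\big(f_{s,t,k}(y_z):s\in Z^-,\ k\in\om,\ z\in Z_i\big). \]
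Then $h\in W$. All cardinalities in this proof are computed in $W$, where $h$ has at most $2^{\theta_i}$ values.

We first find $R^j\subseteq T^j$ for $i<j\le m$ such that $h$ is constant on $\prod_{i<j\le m}R^j$. If $i=m$ there is nothing to do. Otherwise color $z\in Z_m$ by the function $t'\mapsto h(t',z)$ on $\prod_{i<j<m}Z_j$. By (S1), the number of colors is at most
\[ (2^{\theta_i})^{\theta_{m-1}}=2^{\theta_{m-1}}<\tau_m. \]
By Lemma \ref{trees}(c), the coloring has a constant value $h'$ on an $m$-tree $R^m\subseteq T^m$. The function $h'$ is in $W$, has at most $2^{\theta_i}$ values, and has one variable fewer than $h$. Repeating the step gives $R^{m-1},\dots,R^{i+1}$.

Fix $t_0\in\prod_{i<j\le m}R^j$ and let $\Phi=\{f_{s,t_0,k}:s\in Z^-,\ k\in\om\}$. This set is countable if $i=0$, and has size at most $\theta_{i-1}$ otherwise. So $|\Phi|<\tau_i$. Let $R^i\subseteq T^i$ be given by Lemma \ref{trees}(d), and let $R^j=T^j$ for $j<i$.

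Write $(z_j)\in\prod_{j\le m}R^j$ as $(s,z_i,t)$. Since $h(t)=h(t_0)$, we have $f_{s,t,k}(y_{z_i})=f_{s,t_0,k}(y_{z_i})=0$ for all $k$. Hence
\[ \Big\|\sum_{j\ne i}a_jy_{z_j}\Big\|=\sup_k\Big|f_{s,t,k}\Big(\sum_{j\ne i}a_jy_{z_j}\Big)\Big|=\sup_k\Big|f_{s,t,k}\Big(\sum_{j\le m}a_jy_{z_j}\Big)\Big|, \]
and \eqref{delete} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{banach}]
The following recursion takes place in the ambient universe, and not in $W$. Start with an $n$-tree for each $n$. Enumerate the pairs $i\le m<\om$ in order type $\om$. At the stage assigned to $(i,m)$, refine the current trees of index at most $m$ by Lemma \ref{step}, and keep the others.

For each $n$ this produces a decreasing sequence of $n$-trees. By Lemma \ref{trees}(b) we can pick $z_n$ in its intersection. The vectors $y_{z_n}$ are non-zero and satisfy \eqref{delete} for all $i\le m$ and all scalars. Deleting coordinates one at a time, we see that $(y_{z_n})$ is $1$-unconditional. By (S1), this sequence belongs to $W$.
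\end{proof}

\subsection{Renormings of Hilbert spaces and free sets}\label{lowersec}

A subset $X$ of an algebra is \emph{free} if no $\ga\in X$ lies in the subalgebra generated by $X\setminus\{\ga\}$. The \emph{free set property} $\Fr_\om(\ka,\om)$ says that every algebra on $\ka$ with countably many finitary operations has an infinite free set. It fails for every $\aleph_n$, $n\in\om$, by the classical theorem of Kuratowski and Sierpi\'nski on set mappings (see \cite{EHMR}). At $\aleph_\om$ we have the following.

\begin{thm}[\cite{Ko}]\label{koepke}
If $\Fr_\om(\aleph_\om,\om)$ holds, then there is an inner model with a measurable cardinal.
\end{thm}

By \cite[\S4.2]{DLT}, if $\Fr_\om(\ka,\om)$ holds then, in any equivalent norm, the unit vector basis of $\ell_2(\ka)$ has a $1$-unconditional subsequence. We need a converse.

\begin{thm}\label{renorm}
Let $\ka$ be an infinite cardinal for which $\Fr_\om(\ka,\om)$ fails. Then $\ell_2(\ka)$ has an equivalent norm with no $1$-unconditional basic sequence.
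\end{thm}

\begin{proof}
Let $H=\ell_2(\ka)$, with its usual norm $|\cdot|$. Fix an algebra on $\ka$ with countably many operations and no infinite free set. Let $\fff_n$, for $n\ge1$, be the countable set of maps $F:[\ka]^n\to\ka$ of the form
\[ F(\{\ga_0<\dots<\ga_{n-1}\})=t(\ga_0,\dots,\ga_{n-1}), \]
where $t$ is a term in which not all variables need occur. Then $\min\in\fff_n$, and $\{F(s):F\in\fff_n\}$ is the subalgebra generated by $s\in[\ka]^n$. For $F\in\fff_n$, $k\ge1$ and $x\in H$ put
\[ \pi_s(x)=\prod_{\ga\in s}x(\ga),\qquad P_{F,k}(x)=\sum_{s\in[\ka]^n}\pi_s(x)^{2k}\,x(\min s)\,x(F(s)). \]
This is a continuous homogeneous polynomial of even degree. Indeed, replace the occurrences of $x$ by arbitrary unit vectors. The last two factors have modulus at most $1$, and each $\ga\in s$ occurs in at least two of the others. So the sum of the moduli is at most $1$, by the Cauchy--Schwarz inequality.

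Let $(P_j)_{j\in\om}$ list all the $P_{F,k}$ and the zero polynomial, each infinitely often. Let $d_j$ be the degree of $P_j$, with $d_j=2$ if $P_j=0$. Choose smooth functions $\varphi_j:\mathbb R\to[0,1]$ with compact support in $(2^{-j-1},2^{-j})$ and equal to $1$ on a non-empty open interval $J_j$. For $x\ne0$ let
\[ \rho(x)=|x|^{-4}\sum_{\ga<\ka}x(\ga)^4,\qquad Q_j(x)=\varphi_j(\rho(x))\,P_j(x)\,|x|^{2-d_j}. \]
Each $Q_j$ is smooth on $H\setminus\{0\}$ and satisfies $Q_j(tx)=t^2Q_j(x)$ for $t\ne0$. On the unit sphere, $Q_j$ and its first two derivatives are bounded by a constant $C_j$. Choose $\ee_j>0$ with $\sum_j\ee_jC_j\le1/2$, and put
\[ \Psi(x)=|x|^2+\sum_j\ee_jQ_j(x)\quad(x\ne0),\qquad\Psi(0)=0. \]
The sum is locally finite on $H\setminus\{0\}$. We have $\frac12|x|^2\le\Psi(x)\le\frac32|x|^2$, and $D^2\Psi(x)(h,h)\ge|h|^2$ for $x\ne0$. So $\Psi$ is convex on every line which misses the origin. It is convex on the other lines by homogeneity. Hence $\|x\|=\Psi(x)^{1/2}$ is an equivalent norm on $H$.

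Suppose that $(x_l)_{l\in\om}$ is $1$-unconditional for this norm. Fix $m$, put $y=x_m$, and let $Y$ be the linear span of $\{x_l:l\ne m\}$.

\begin{claim}\label{deriv}
$DP_{F,k}(x)y=0$ for all $x\in Y$ and all $F$ and $k$.
\end{claim}

\begin{proof}[Proof of Claim \ref{deriv}]
For $x\in Y\setminus\{0\}$ the function $t\mapsto\Psi(x+ty)$ has a minimum at $0$, so $D\Psi(x)y=0$.

If $e_1,\dots,e_p\in Y$ are orthonormal, the average over all signs of $\sum_\ga(\sum_i\pm e_i(\ga))^4$ is at most $3\sum_\ga(\sum_ie_i(\ga)^2)^2\le3p$. So $\rho$ takes a value at most $3/p$ on $Y\setminus\{0\}$. This set is connected, and therefore $\rho$ takes all sufficiently small positive values on it. Thus, for all large $j$, the set $O_j=\{x\in Y\setminus\{0\}:\rho(x)\in J_j\}$ is non-empty and open in $Y$. On a neighborhood in $H$ of each point of $O_j$ we have
\[ \Psi=|\cdot|^2+\ee_jP_j\,|\cdot|^{2-d_j}. \]
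Taking a large $j$ with $P_j=0$, we get $\langle x,y\rangle=0$ on $O_j$, hence on $Y$. So the derivative of $|\cdot|$ in the direction $y$ vanishes on $Y\setminus\{0\}$. Taking a large $j$ with $P_j=P_{F,k}$, we now get $DP_{F,k}(x)y=0$ on $O_j$. A polynomial vanishing on a non-empty open subset of $Y$ vanishes on $Y$.
\end{proof}

\begin{claim}\label{vanish}
Let $x\in Y$ and $r>0$, and suppose that the finite set $L=\{\ga:|x(\ga)|\ge r\}$ is non-empty. Then $y$ vanishes on the subalgebra generated by $L$.
\end{claim}

\begin{proof}[Proof of Claim \ref{vanish}]
Let $n=|L|$ and $F\in\fff_n$, and write $g_s(x)=x(\min s)\,x(F(s))$. Evaluating at $x$ and letting a prime denote the derivative in the direction $y$, Claim \ref{deriv} reads
\begin{equation}\label{expand}
\sum_{s\in[\ka]^n}\pi_s^{2k-2}\big(2k\,\pi_s\pi_s'g_s+\pi_s^2g_s'\big)=0\qquad(k\ge1).
\end{equation}
The estimate used to define $P_{F,1}$ shows that $\sum_s(|\pi_s\pi_s'g_s|+|\pi_s^2g_s'|)<\infty$. Since $\sup_{\ga\notin L}|x(\ga)|<r$, there is $q\in(0,1)$ with $|\pi_s|\le q|\pi_L|$ for all $s\ne L$ in $[\ka]^n$. Dividing \eqref{expand} by $\pi_L^{2k}$, we obtain
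\[ 2k\,\frac{\pi_L'\,g_L}{\pi_L}+g_L'=O(kq^{2k})\qquad(k\to\infty). \]
The left side is an affine function of $k$, so both its coefficients vanish. In particular,
\[ g_L'=y(\min L)\,x(F(L))+x(\min L)\,y(F(L))=0. \]
Recall that $x(\min L)\ne0$. The choice $F=\min$ gives $y(\min L)=0$, and then $y(F(L))=0$ for every $F\in\fff_n$.
\end{proof}

Choose $\ga_l\in\supp x_l$ for every $l$. Let $u$ be a non-empty finite subset of $\{\ga_l:l\ne m\}$. Since $Y$ is not a finite union of proper subspaces, some $x\in Y$ is non-zero at every point of $u$. For small $r$ we then have $u\subseteq L$ in Claim \ref{vanish}. It follows that $x_m$ vanishes on the subalgebra generated by $\{\ga_l:l\ne m\}$, so $\ga_m$ is not in this subalgebra. As $m$ was arbitrary, the $\ga_l$ are distinct and form an infinite free set. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equi}]
By Theorem \ref{main}, the consistency of (1) implies that of (2). Clearly (2) implies (3), and (3) implies (4). By Theorems \ref{renorm} and \ref{koepke}, statement (4) implies that (1) holds in an inner model. The last assertion follows from Theorem \ref{renorm} and the failure of $\Fr_\om(\aleph_n,\om)$.
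\end{proof}

\section{Proof of Theorem \ref{nopl}}

The principle $\Pl_2(\ka)$ of \cite{DLT} says the following. Whenever the finite sequences of members of $[\ka]^2$ are colored with countably many colors, there are disjoint infinite sets $\mathbf x_n\subseteq\ka$ $(n\in\om)$ such that each product $\prod_{n\le m}[\mathbf x_n]^2$ is monochromatic.

Assume $V=L[\uuu]$ and let $W$ be the model of Theorem \ref{model} for $\la=\aleph_1$. It satisfies GCH and $\Unc(\aleph_\om)$. \emph{From now on we work in $W$.} The model $M_\om$ has the form $L[\uuu']$, where $\uuu'=j_\om(\uuu)$ is its normal measure on $\ka_\om=\aleph_\om$. Prikry forcing preserves cardinals, so the choice of the $\la_n$ gives
\begin{equation}\label{succ}
\aleph_m\text{ is the successor of }\aleph_{m-1}\text{ in }L[\uuu']\text{ for every odd }m.
\end{equation}
Assuming $\Pl_2(\aleph_\om)$, we shall produce a descending sequence of ordinals. This way of using a chain of hulls is in the spirit of the lower bound in \cite{Ko}.

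Let $\chi$ be a large regular cardinal and let $\mathfrak A=(H(\chi),\in,\lhd,\uuu')$, where $\lhd$ is a well-ordering. Enumerate the formulas in the variables $u_0,v_0,u_1,v_1,\dots$ as $(\psi_l)$. Color a sequence $(\{\al_n<\be_n\})_{n\le m}$ by the set of $l\le m$ such that the free variables of $\psi_l$ have index at most $m$ and $\psi_l$ holds in $\mathfrak A$ under $u_n\mapsto\al_n$, $v_n\mapsto\be_n$. If $(\mathbf x_n)$ is given by $\Pl_2(\aleph_\om)$, then all members of $\prod_n[\mathbf x_n]^2$ satisfy the same formulas.

Choose $\al_n<\be_n<\ga_n$ in $\mathbf x_n$, and let $X_k\prec\mathfrak A$ be the countable Skolem hull of $\{\al_n,\be_n:n\ge k\}$. Replacing the pair $\{\al_k,\be_k\}$ by $\{\be_k,\ga_k\}$, we see that
\begin{equation}\label{same}
\al_k\text{ and }\be_k\text{ belong to the same members of }X_{k+1}.
\end{equation}

\begin{lem}\label{odd}
For every $k$ there is an odd $m$ such that $X_{k+1}\cap\aleph_m$ is not cofinal in $X_k\cap\aleph_m$.
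\end{lem}

\begin{proof}
Suppose not. We show by induction on $m$ that any distinct $\al,\be\in X_k\cap\aleph_m$ are separated by a member of $X_{k+1}$, which contradicts \eqref{same}. This is clear for $m=0$. For $m\ge1$ it suffices to find a function $h\in X_{k+1}$ with values in $\aleph_{m-1}$ such that $h(\al)\ne h(\be)$.

If $m$ is odd, take $\de\in X_{k+1}\cap\aleph_m$ above $\al$ and $\be$, and let $h\in X_{k+1}$ be an injection of $\de$ into $\aleph_{m-1}$. If $m$ is even, take an injection $\ga\mapsto r_\ga$ of $\aleph_m$ into $\mathcal P(\aleph_{m-1})$ which lies in $X_{k+1}$. The first point at which $r_\al$ and $r_\be$ differ is in $X_k$, so it is below some $\nu\in X_{k+1}\cap\aleph_{m-1}$. By GCH there is an injection $e:\mathcal P(\nu)\to\aleph_{m-1}$ in $X_{k+1}$. Let $h(\ga)=e(r_\ga\cap\nu)$.
\end{proof}

For a countable $X\prec\mathfrak A$, let $K_X$ be the transitive collapse of $(X\cap L_\chi[\uuu'],\in,X\cap\uuu')$. We use the following standard facts from the theory of K. Kunen \cite{Ku} (see also \cite[\S\S19--20]{Ka}). The structure $K_X$ is iterable, because it embeds elementarily into the iterable structure $(L_\chi[\uuu'],\in,\uuu')$. Its $\om_1$-th iterate has universe $L_{o(X)}[\mathcal C]$ for some ordinal $o(X)$, where $\mathcal C$ is the club filter on $\om_1$. The iteration does not change the power set of the measurable cardinal of $K_X$. Finally, if $X\subseteq X'$, then the induced elementary embedding of $K_X$ into $K_{X'}$ lifts to the iterates. Consequently,
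\begin{enumerate}
\item[$(**)$] if $X\subseteq X'$, then $o(X)\le o(X')$, and in case of equality $K_X$ and $K_{X'}$ have the same subsets of every ordinal below the measurable cardinal of $K_X$.
\end{enumerate}

\begin{lem}\label{descent}
$o(X_{k+1})<o(X_k)$ for every $k$.
\end{lem}

\begin{proof}
Take $m$ as in Lemma \ref{odd}, put $\mu=\aleph_{m-1}$ and $\eta=\aleph_m$, and let
\[ X=\{h(\nu):h\in X_{k+1}\text{ is a function on }\mu,\ \nu\in X_k\cap\mu\}. \]
This is the Skolem hull of $X_{k+1}\cup(X_k\cap\mu)$. So $X_{k+1}\prec X\prec X_k$ and $X\cap\mu=X_k\cap\mu$. Since $\eta>\mu$ is regular, $X_{k+1}\cap\eta$ is cofinal in $X\cap\eta$. If $0<\de\in X\cap\eta$, then $X$ contains a surjection of $\mu$ onto $\de$, and hence $X_k\cap\de\subseteq X$. Thus $X\cap\eta$ is a proper initial segment of $X_k\cap\eta$.

Let $\bar\mu$ and $\bar\eta$ be the order types of $X\cap\mu$ and $X\cap\eta$. By \eqref{succ}, the successor of $\bar\mu$ is equal to $\bar\eta$ in $K_X$ and is greater than $\bar\eta$ in $K_{X_k}$. So $K_{X_k}$ has a subset of $\bar\mu$ coding a well-ordering of type $\bar\eta$, while $K_X$ has none. By $(**)$ we get $o(X_{k+1})\le o(X)<o(X_k)$.
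\end{proof}

Lemma \ref{descent} gives an infinite descending sequence of ordinals. Hence $\Pl_2(\aleph_\om)$ fails in $W$, and Theorem \ref{nopl} is proved.

\section{Concluding remarks}

The upper bound in Theorem \ref{main} applies both to $\Unc(\aleph_\om)$ and to the inequality $\nc\le\aleph_\om$. The lower bounds in Theorem \ref{equi} concern only the former. The spaces of Theorem \ref{renorm} are isomorphic to Hilbert spaces, so they carry no information about $\nc$, and no lower bound for the strength of the bare inequality is claimed here.

By Theorem \ref{renorm}, $\Unc(\aleph_\om)$ implies $\Fr_\om(\aleph_\om,\om)$, and by \cite{DLT} it follows from $\Pl_2(\aleph_\om)$. Theorem \ref{nopl} shows that the latter implication cannot be reversed, even under GCH. The former relates two statements which are now known to have the same consistency strength, and we do not know whether it can be reversed.

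\begin{question}
Assume GCH. Does $\Fr_\om(\aleph_\om,\om)$ imply $\Unc(\aleph_\om)$?
\end{question}

The obstacle to a positive answer by our method is Lemma \ref{key}. Its proof refines positive sets $\tau$ times in succession, and the free set property offers no evident substitute for the closure that this requires.

\end{document}
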